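\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{quest}{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Normal toric ideals of codimension three]{Initial ideals and Betti numbers of normal toric ideals of codimension three}
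\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a positive affine semigroup generated by vectors $A=(\ba_1,\ldots,\ba_n)$, and let $I_A$ be the toric ideal of $A$. If $I_A$ has a squarefree initial ideal, then $H$ is normal. The converse holds in codimension two by a theorem of Dueck, Ho\c{s}ten and Sturmfels, and fails in codimension four by an example of Bruns and Gubeladze. We prove that it holds in codimension three. Thus every $d$-dimensional cone whose Hilbert basis has at most $d+3$ elements has a regular unimodular triangulation on that basis. We also show that a normal toric ideal of codimension $c$ has at most $2^c-1$ minimal generators, and that for $c=3$ its Betti numbers are at most $7$, $12$ and $6$. All these bounds are sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Fix a field $K$ and vectors $A=(\ba_1,\ldots,\ba_n)$ that generate the group $\ZZ^d$. We always assume that $A$ is \emph{positive}, that is, some linear form is positive on every $\ba_i$. Write $H$ for the semigroup generated by $A$ and $I_A\subset S=K[x_1,\ldots,x_n]$ for the defining ideal of $K[H]$. The codimension of $I_A$ is $c=n-d$. We call $H$, and also $I_A$, \emph{normal} if $H$ contains every lattice point of the cone spanned by $A$.

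A standard way to prove normality is to exhibit a squarefree initial ideal of $I_A$, or equivalently a regular unimodular triangulation of $A$ \cite[Chapters 8 and 13]{St}. Normality does not always have such a certificate. Seb\H{o} \cite{Se} proved that every three-dimensional cone has a unimodular triangulation on its Hilbert basis, but this fails in dimension four \cite{BGS,FZ}. Ohsugi and Hibi \cite{OH} found a normal edge ring with no squarefree initial ideal. When the size of $A$ is measured by the codimension instead of the dimension, the problem reads as follows.

\begin{quest}
For which $c$ does every normal toric ideal of codimension $c$ have a squarefree initial ideal?
\end{quest}

Dueck, Ho\c{s}ten and Sturmfels \cite[Theorem 1]{DHS} showed that $c=2$ has this property. On the other side, Bruns and Gubeladze \cite{BG} constructed a six-dimensional cone with a Hilbert basis of ten elements that is not even covered by the unimodular cones on this basis (see also \cite{BGHMW}). This excludes $c=4$ and, by taking direct sums, every larger $c$. To our knowledge the case $c=3$ has remained open. We settle it here.

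Let $\Lambda=\{\bv\in\ZZ^n\mid \sum v_i\ba_i=0\}$ be the lattice of relations. It has rank $c$.

\begin{thm}\label{thm_main}
Assume that $I_A$ has codimension at most three. The following are equivalent.
\begin{enumerate}
\item $H$ is normal.
\item For $m=2$ and for $m=3$, every class of $\Lambda/m\Lambda$ contains a vector whose entries are all smaller than $m$.
\item $I_A$ has a squarefree initial ideal.
\item $A$ has a regular unimodular triangulation.
\end{enumerate}
\end{thm}

The same method controls the free resolution. In general the codimension gives no bound on the number $\mu(I_A)$ of minimal generators, as Bresinsky's monomial curves in four-space show \cite{Br}. For normal semigroups it does.

\begin{thm}\label{thm_betti}
Let $I_A$ be a normal toric ideal of codimension $c$. Then $\mu(I_A)\le 2^c-1$. If $c=3$, then
\begin{enumerate}
\item $\beta_0(I_A)\le 7$,
\item $\beta_1(I_A)\le 12$,
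\item $\beta_2(I_A)\le 6$.
\end{enumerate}
All these bounds are attained.
\end{thm}

Our approach resembles the method of Lan, Tu and Vu \cite{LTV}. They compute the initial forms of the ideal of a monomial space curve by working entirely in its lattice of relations, where they show that a short list of vectors dominates all the others under divisibility. Their lattice has rank two, and their list comes from continued fractions. In rank three we index the list by the seven nonzero classes of $\Lambda/2\Lambda$. The proof of Theorem \ref{thm_main} has three parts.
\begin{enumerate}
\item An initial ideal of $I_A$ is squarefree exactly when each nonzero class of $\Lambda/2\Lambda$ contains a relation whose leading monomial is squarefree.
\item Normality provides, in each class, a relation with one squarefree side. If no monomial order makes all these sides leading, then three or four of the relations are positively dependent.
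\item For a minimal choice of relations, a dependence among four is impossible. A dependence among three can occur, but then the classes modulo $3$ produce a better choice.
\end{enumerate}

Taking the midpoint of two lattice points that are congruent modulo $2$ is a classical device. It goes back to Minkowski and underlies Doignon's theorem \cite{Do}. Peeva and Sturmfels \cite{PS} used it to bound the projective dimension of a lattice ideal by a function of its codimension. That normality forces squarefree terms in the minimal generators of $I_A$ was observed by Simis and Villarreal \cite{SV}.

Section \ref{sec_pre} contains the criterion modulo $2$ and the reduction to positive dependences. Dependences among three relations are treated in Section \ref{sec_three}, and those among four in Section \ref{sec_four}. Both theorems are proved in Section \ref{sec_main}.

\section{Preliminaries}\label{sec_pre}

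For $\bv\in\ZZ^n$ put $A\bv=\sum v_i\ba_i$, and write $\bv=\bv_+-\bv_-$ with $\bv_+,\bv_-\in\NN^n$ of disjoint supports. A monomial order $\prec$ on $S$ makes $\ZZ^n$ a totally ordered group, in which $\bv\succ0$ means $x^{\bv_+}\succ x^{\bv_-}$. By \cite[Chapter 4]{St},
\[
\ini_\prec(I_A)=(x^{\bv_+}\mid \bv\in\Lambda,\ \bv\succ 0).
\]
Monomials outside this ideal are called \emph{standard}. Each element of $H$ equals $A\bu$ for exactly one standard monomial $x^\bu$.

Let $\Lambda_\RR\subset\RR^n$ be the real span of $\Lambda$. A \emph{coordinate} is the restriction to $\Lambda_\RR$ of one of the $n$ coordinate functions. Unless another modulus is named, a \emph{class} is a class modulo $2\Lambda$, and $[\bv]$ is the class of $\bv$. Set
\[
V=\{\bv\in\Lambda\mid v_i\le 1 \text{ for all } i\}.
\]
So $\bv\in V$ if and only if $x^{\bv_+}$ is squarefree. The set $V$ contains every point of $\Lambda$ in its convex hull. Since $A$ is positive, $\Lambda$ is orthogonal to a vector $\lambda\in\RR^n$ with positive entries. It follows that $V$ is finite and that
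\begin{equation}\label{eq_one}
\text{every nonzero $\bv\in V$ has an entry equal to $1$; in particular $[\bv]\ne0$.}
\end{equation}
For an integer $m\ge2$ we consider the condition
\begin{itemize}
\item[$(N_m)$] every class of $\Lambda/m\Lambda$ contains a vector whose entries are all at most $m-1$.
\end{itemize}
Thus $(N_2)$ says that $V$ meets every class. The first two lemmas are standard, and we include their short proofs.

\begin{lem}\label{lem_round}
If $H$ is normal, then $(N_m)$ holds for every $m\ge2$.
\end{lem}

\begin{proof}
Write $\bw\in\Lambda$ as $\bw=\bu-m\by$ with $\by\in\ZZ^n$ and $\bu\in\{0,\ldots,m-1\}^n$. The lattice point $A\by=A\bu/m$ lies in the cone of $A$, so it equals $A\bz$ for some $\bz\in\NN^n$. Then $\by-\bz\in\Lambda$, and $\bw+m(\by-\bz)=\bu-m\bz$ has entries at most $m-1$.
\end{proof}

A triangulation of $A$ is a subdivision of its cone into simplicial cones spanned by vectors of $A$. It is \emph{unimodular} if the vectors spanning each maximal cone form a basis of $\ZZ^d$. A unimodular triangulation clearly makes $H$ normal.

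\begin{lem}\label{lem_triangulation}
If $I_A$ has a squarefree initial ideal, then $A$ has a regular unimodular triangulation.
\end{lem}

\begin{proof}
By \cite[Theorem 8.3]{St}, the radical of an initial ideal of $I_A$ is the Stanley--Reisner ideal of a regular triangulation. In the squarefree case the standard monomials are therefore the monomials supported on faces. Let $\sigma$ be a maximal face and let $1\le j\le n$. For large $N$, the element $\ba_j+N\sum_{i\in\sigma}\ba_i$ is interior to the cone of $\sigma$, so its standard monomial has support $\sigma$. Hence $\ba_j$ is an integer combination of the $\ba_i$ with $i\in\sigma$.
\end{proof}

The next criterion holds in every codimension.

\begin{lem}\label{lem_parity}
The ideal $\ini_\prec(I_A)$ is squarefree if and only if every nonzero class contains a vector $\bv\in V$ with $\bv\succ0$. In that case $\ini_\prec(I_A)$ has at most $2^c-1$ minimal generators.
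\end{lem}

\begin{proof}
Suppose that the condition on classes holds. Let $x^{\bw_+}$ be a minimal generator of $\ini_\prec(I_A)$, where $\bw\in\Lambda$ and $\bw\succ0$. Choose $\bv\in V$ with $[\bv]=[\bw]$ and $\bv\succeq0$, taking $\bv=0$ if $[\bw]=0$. Then $\by=(\bw+\bv)/2$ lies in $\Lambda$, and $\by\succ0$. Each $y_i$ is an integer not exceeding $(w_i+1)/2$. So $y_i\le 0$ if $w_i\le0$, $y_i\le1$ if $w_i=1$, and $y_i<w_i$ if $w_i\ge2$. Thus $x^{\by_+}$ divides $x^{\bw_+}$. By minimality they are equal, and so no $w_i$ exceeds $1$.

If $\bw,\bw'\in V$ are positive and lie in one class, then the leading monomial of $(\bw+\bw')/2$ divides both $x^{\bw_+}$ and $x^{\bw'_+}$. Hence distinct minimal generators come from distinct classes, which are nonzero by \eqref{eq_one}. This gives the bound.

Conversely, suppose that $\ini_\prec(I_A)$ is squarefree. Then $H$ is normal by Lemma \ref{lem_triangulation}. Given a nonzero class, the proof of Lemma \ref{lem_round} produces a vector $\bv=\bu-2\bz\in V$ in it, and we may take $x^\bz$ to be standard. Then $x^{2\bz}$ is standard too. Since $\bv\ne0$, we get $x^\bu\succ x^{2\bz}$, that is, $\bv\succ0$.
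\end{proof}

Call a linear form $\omega$ on $\Lambda_\RR$ \emph{good} if every nonzero class contains a vector $\bv\in V$ with $\omega(\bv)>0$. Any $\omega$ extends to $\RR^n$, and the extension has positive coefficients after adding a large multiple of $\lambda$. Refining these weights to a monomial order and applying Lemma \ref{lem_parity}, we see that
\begin{equation}\label{eq_good}
\text{if a good form exists, then $I_A$ has a squarefree initial ideal.}
\end{equation}

\begin{exm}
For the twisted cubic, the nonzero classes contain $(1,-2,1,0)$, $(0,1,-2,1)$ and their sum $(1,-1,-1,1)$. A form that is positive on the first two vectors is good. It gives the initial ideal $(x_1x_3,x_2x_4,x_1x_4)$.
\end{exm}

From here to the end of Section \ref{sec_four}, \emph{we assume that $c\le3$ and that $(N_2)$ and $(N_3)$ hold}. Our goal is to find a good form.

Call a class \emph{two-sided} if it contains a vector $\bv$ such that both $\bv$ and $-\bv$ lie in $V$, and \emph{one-sided} otherwise. The zero class is two-sided. By $(N_2)$ we can pick one vector of $V$ from each one-sided class. Among the finitely many ways to do so, fix one whose convex hull $\Pi$ is minimal under inclusion. If there is no one-sided class, then $\Pi$ is empty. Note that $\Pi\cap\Lambda\subset V$. A point of $\Pi\cap\Lambda$ is \emph{isolated} if no other point of $\Pi\cap\Lambda$ lies in its class.

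\begin{lem}\label{lem_isolated}
Every vertex of $\Pi$ is isolated. If $0\in\Pi$, then $0$ is isolated.
\end{lem}

\begin{proof}
A vertex $\bv$ is one of the picked vectors. If another point of $\Pi\cap\Lambda$ were in its class, we could pick that point instead. The new convex hull would lie in $\Pi$ and miss the extreme point $\bv$, contrary to minimality. The second assertion follows from \eqref{eq_one}.
\end{proof}

\begin{lem}\label{lem_reduction}
If $0\notin\Pi$, then a good form exists. If $0\in\Pi$, then for $k=3$ or $k=4$ there are affinely independent vertices $\bv_1,\ldots,\bv_k$ of $\Pi$, real numbers $\theta_1,\ldots,\theta_k$, and coordinates $b_1,\ldots,b_k$ such that
\begin{equation}\label{eq_dependence}
\sum_{i=1}^k\theta_i\bv_i=0,\qquad \sum_{i=1}^k\theta_i=1,\qquad 0<\theta_i\le\frac13,\qquad b_i(\bv_i)\le-2 .
\end{equation}
\end{lem}

\begin{proof}
If $0\notin\Pi$, choose a form that is positive on $\Pi$, and perturb it so that it vanishes at no nonzero point of $V$. It is positive on the picked vector of each one-sided class, and on one of $\pm\bv$ in each nonzero two-sided class. So it is good.

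If $0\in\Pi$, Carath\'eodory's theorem writes $0$ as a convex combination, with positive coefficients $\theta_i$, of $k\le4$ affinely independent vertices $\bv_i$. The class of $\bv_i$ is one-sided, so $-\bv_i\notin V$, and some coordinate $b_i$ satisfies $b_i(\bv_i)\le-2$. Since $b_i(\bv_j)\le1$ for all $j$, we obtain $0\le-2\theta_i+(1-\theta_i)$. Hence $\theta_i\le1/3$, which forces $k\ge3$.
\end{proof}

The classes $[\bv_1],\ldots,[\bv_k]$ are distinct and one-sided, and in particular nonzero.

\section{Dependences among three relations}\label{sec_three}

Suppose that $k=3$ in Lemma \ref{lem_reduction}. Then every $\theta_i$ equals $1/3$, and so
\begin{equation}\label{eq_three}
\bv_1+\bv_2+\bv_3=0,\qquad b_i(\bv_i)=-2,\qquad b_i(\bv_j)=1\quad (j\ne i).
\end{equation}
Let $E$ be the plane spanned by the $\bv_i$. Reading indices modulo $3$, put
\[
\bh_j=\frac{\bv_j-\bv_{j+1}}{3}\in E .
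\]
By \eqref{eq_three} we have
\[
\bh_j=\frac{2\bv_j+\bv_{j+2}}3,\qquad -\bh_j=\frac{2\bv_{j+1}+\bv_{j+2}}3,\qquad \bh_{j+1}-\bh_j=\bv_{j+1}.
\]
So the six points $\pm\bh_j$ lie in $\Pi$ and have entries at most $1$, and $\bh_1,\bh_2,\bh_3$ are congruent modulo $\Lambda$. Moreover $\bh_1\notin\Lambda$. Otherwise $[\bh_1]=[3\bh_1]=[\bv_3]$, although $\bv_3$ is isolated.

\begin{lem}\label{lem_three_1}
There are points $\bp\in\bh_1+\Lambda$ and $\bq\in-\bh_1+\Lambda$ with all entries at most $2/3$, and a linear form $\xi$ on $\Lambda_\RR$ that vanishes on $E$, such that $\xi(\bp)>0$ and $\xi(\bq)>0$.
\end{lem}

\begin{proof}
Apply $(N_3)$ to $\pm3\bh_1\in\Lambda$ and divide by $3$. This gives $\bp\in\bh_1+\Lambda$ and $\bq\in-\bh_1+\Lambda$ with entries at most $2/3$. Neither lies in $\Lambda$, so both are nonzero. The values of $b_1,b_2,b_3$ at $\bh_1$ are $-1,1,0$. Hence the numbers $b_i(\bp)$ and $b_i(\bq)$ are integers, and therefore they are at most $0$.

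\smallskip
\noindent\textbf{Case 1.} The forms $b_1,b_2,b_3$ are linearly independent. Then $c=3$, and these forms have no common zero except $0$. The form $\xi=-(b_1+b_2+b_3)$ vanishes on $E$ and is positive at $\bp$ and $\bq$.

\smallskip
\noindent\textbf{Case 2.} The forms $b_1,b_2,b_3$ are linearly dependent. By \eqref{eq_three}, the only relation among their restrictions to $E$ is that their sum is zero. So $b_1+b_2+b_3=0$ on $\Lambda_\RR$, and $b_i(\bp)=0$ for all $i$. The common kernel of the $b_i$ meets $E$ only in $0$. It follows that $c=3$ and that this kernel is a line. Let $\bg$ generate its intersection with $\Lambda$.

By $(N_2)$ there is $\bv\in V$ with $[\bv]=[\bg]\ne0$. The integers $b_i(\bv)$ are even, are at most $1$, and have sum zero, so they vanish. Hence $\bv$ is a multiple of $\bg$, and $\bv=\pm\bg$ by \eqref{eq_one}. After a change of sign we have $\bg\in V$.

Since $3\bp\in\ZZ\bg$ and $\bp\notin\Lambda$, the point $\bp$ is congruent modulo $\Lambda$ to $\bg/3$ or to $2\bg/3$. So one of these two points lies in $\bh_1+\Lambda$ and the other lies in $-\bh_1+\Lambda$. Both have entries at most $2/3$. We take them as our new $\bp$ and $\bq$, and choose $\xi$ to vanish on $E$ with $\xi(\bg)>0$.
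\end{proof}

\begin{lem}\label{lem_three_2}
If $k=3$, then a good form exists.
\end{lem}

\begin{proof}
Take $\bp,\bq,\xi$ from Lemma \ref{lem_three_1}, whose proof also shows that $c=3$. The seven vectors
\begin{equation}\label{eq_seven}
\bp-\bh_j,\qquad \bq+\bh_j\qquad(j=1,2,3),\qquad \bp+\bq
\end{equation}
lie in $\Lambda$ and have entries at most $5/3$, so they lie in $V$. The form $\xi$ is positive on all of them. By \eqref{eq_one}, their classes are nonzero.

Let $W=\{0,[\bv_1],[\bv_2],[\bv_3]\}$, a subgroup of index two in $\Lambda/2\Lambda$. Put $\alpha=[3\bp]$ and $\alpha'=[3\bq]$. Multiplication by $3$ does not change a class, and $[3\bh_j]=[\bv_{j+2}]$. So the classes of the vectors \eqref{eq_seven} form the set
\[
T=\bigl((\alpha+W)\setminus\{\alpha\}\bigr)\ \cup\ \bigl((\alpha'+W)\setminus\{\alpha'\}\bigr)\ \cup\ \{\alpha+\alpha'\}.
\]
Since $0\notin T$, we have $\alpha\ne\alpha'$, and each of $\alpha,\alpha'$ is either zero or outside $W$.

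\smallskip
\noindent\textbf{Case 1.} One of $\alpha,\alpha'$ is zero. The other is then outside $W$, and $T$ consists of all seven nonzero classes. So $\xi$ is good.

\smallskip
\noindent\textbf{Case 2.} Both $\alpha$ and $\alpha'$ are outside $W$. As they are distinct, $T$ contains the four classes outside $W$ and the nonzero class $\alpha+\alpha'$ of $W$. The two remaining nonzero classes contain two of the $\bv_i$. These two vectors are linearly independent, so some form $\eta$ is positive on both. Since $\xi$ vanishes on them, $\xi+\varepsilon\eta$ is good for small $\varepsilon>0$.
\end{proof}

To give examples it is enough to give a saturated lattice $\Lambda\subset\ZZ^n$ orthogonal to $(1,\ldots,1)$. The images of the unit vectors in $\ZZ^n/\Lambda$ then form a positive $A$ with lattice of relations $\Lambda$.

\begin{exm}\label{exm_three}
Identify $(t_1,t_2,t_3)\in\ZZ^3$ with
\[
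(t_1-t_2,\ t_2-t_3,\ t_3-t_1,\ t_1,\ t_2,\ t_3,\ -t_1-t_2-t_3)\in\ZZ^7,
\]
and let $\Lambda$ be the lattice of these vectors. There are four one-sided classes. One may take for $\Pi$ the tetrahedron with vertices $\bv_1=(-1,1,0)$, $\bv_2=(0,-1,1)$, $\bv_3=(1,0,-1)$ and $\bg=(1,1,1)$. Case 2 of Lemma \ref{lem_three_1} gives $\bp=2\bg/3$ and $\bq=\bg/3$. The vectors \eqref{eq_seven} are the seven nonzero elements of $\{0,1\}^3$, and $t_1+t_2+t_3$ is a good form.
\end{exm}

\section{Dependences among four relations}\label{sec_four}

Suppose now that $k=4$ in Lemma \ref{lem_reduction}, so that $c=3$. We shall reach a contradiction. We use the familiar fact that the vertices of a lattice triangle containing no other lattice point form an affine basis for the lattice points of its plane. If that plane is $\{b=1\}$ for a coordinate $b$, then they form a basis of $\Lambda$.

\begin{lem}\label{lem_four_1}
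Let $\Delta$ be a triangle whose vertices are isolated points of $\Pi$. Then a point of $\Delta\cap\Lambda$ is either a vertex or the barycenter of $\Delta$.
\end{lem}

\begin{proof}
The lattice points in the plane of $\Delta$ lie in four classes, three of which belong to the vertices. So all other lattice points of $\Delta$ lie in the fourth class. If there were two of them, the midpoint of a closest pair would be another one, which is absurd. Thus there is at most one such point $\bg$.

The lattice points on an edge lie in only two classes, those of its endpoints. Hence $\bg$ is interior. It cuts $\Delta$ into three triangles with no further lattice points. These have equal areas, so $\bg$ is the barycenter.
\end{proof}

\begin{lem}\label{lem_four_2}
We have $\bv_1+\bv_2+\bv_3+\bv_4=0$.
\end{lem}

\begin{proof}
Number the vertices so that $\theta_1\le\theta_2\le\theta_3\le\theta_4$. By \eqref{eq_dependence},
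\begin{equation}\label{eq_four}
\theta_1b_4(\bv_1)+\theta_2b_4(\bv_2)+\theta_3b_4(\bv_3)=-\theta_4b_4(\bv_4)\ge2\theta_4 .
\end{equation}

\noindent\textbf{Case 1.} $b_4(\bv_j)\le0$ for some $j\le3$. Then \eqref{eq_four} gives $\theta_2+\theta_3\ge2\theta_4$, so $\theta_2=\theta_3=\theta_4$. Hence $(\theta_1/\theta_4)\bv_1=-(\bv_2+\bv_3+\bv_4)$ is an integer vector. By \eqref{eq_one}, $\theta_1/\theta_4$ is an integer, and so $\theta_1=\theta_4$.

\smallskip
\noindent\textbf{Case 2.} $b_4(\bv_j)=1$ for $j\le3$, and $b_4(\bv_4)\le-3$. Then $\theta_1+\theta_2+\theta_3\ge3\theta_4$, and again all $\theta_i$ are equal.

\smallskip
\noindent\textbf{Case 3.} $b_4(\bv_j)=1$ for $j\le3$, and $b_4(\bv_4)=-2$. We show that this cannot happen. Let $\Delta$ be the triangle with vertices $\bv_1,\bv_2,\bv_3$. It lies in the plane $\{b_4=1\}$, and the cone over it contains
\[
-\bv_4=\sum_{j=1}^3\frac{\theta_j}{\theta_4}\,\bv_j,\qquad\text{where } 0<\frac{\theta_j}{\theta_4}\le1 .
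\]
Subdivide $\Delta$ into lattice triangles with no further lattice points. The vertices of each form a basis of $\Lambda$. Since $b_4(-\bv_4)=2$, it follows that $-\bv_4$ is a sum of two lattice points of $\Delta$. By Lemma \ref{lem_four_1}, each summand is a vertex or the barycenter. A sum of two vertices has a coefficient equal to $0$, and the sum of a vertex and the barycenter has a coefficient equal to $4/3$. So both summands are the barycenter. Then $[\bv_4]=0$, a contradiction.
\end{proof}

By Lemma \ref{lem_four_2}, the three integers $b_i(\bv_j)$ with $j\ne i$ have sum at least $2$, and each is at most $1$. So they lie in $\{0,1\}$, and the set
\[
N(i)=\{j\ne i\mid b_i(\bv_j)=1\}
\]
has two or three elements. For real numbers $t_1,\ldots,t_4$ we obtain
\begin{equation}\label{eq_laplace}
b_i\Bigl(\sum_{j=1}^4 t_j\bv_j\Bigr)=\sum_{j\in N(i)}(t_j-t_i).
\end{equation}

\begin{lem}\label{lem_four_3}
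The vectors $\bv_1,\ldots,\bv_4$ generate $\Lambda$.
\end{lem}

\begin{proof}
They generate a sublattice $\Lambda'$ of finite index. Suppose that a prime $\ell$ divides this index. Then there is a vector
\[
\by=\frac1\ell\,(t_1\bv_1+t_2\bv_2+t_3\bv_3+t_4\bv_4)\in\Lambda\setminus\Lambda',\qquad t_i\in\ZZ .
\]
We remain in $\Lambda\setminus\Lambda'$ if we change the $t_i$ modulo $\ell$, add one integer to all of them, or multiply all of them by an integer prime to $\ell$.

\smallskip
\noindent\textbf{Step 1.} The $t_i$ are distinct modulo $\ell$, and hence $\ell\ge5$.

Otherwise, after renumbering, we may assume that $t_1=t_2=0$. Then $\bv_3,\bv_4$ do not generate all the lattice points of their plane. So the triangle with vertices $0,\bv_3,\bv_4$ contains a further lattice point. By Lemmas \ref{lem_isolated} and \ref{lem_four_1}, $(\bv_3+\bv_4)/3\in\Lambda$. But $b_3(\bv_3+\bv_4)=-b_3(\bv_1)-b_3(\bv_2)$ equals $-1$ or $-2$, and is not divisible by $3$.

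\smallskip
\noindent\textbf{Step 2.} Every $N(i)$ has two elements.

Suppose that $N(i)$ has three elements. The triangle with vertices $\bv_j$, $j\ne i$, then lies in the plane $\{b_i=1\}$, so its lattice points generate $\Lambda$. Lemma \ref{lem_four_1} gives $3\Lambda\subset\Lambda'$. This is impossible, since $\by$ has order $\ell\ge5$ in $\Lambda/\Lambda'$.

\smallskip
\noindent\textbf{Step 3.} $\ell=5$.

The numbers $b_i(\by)$ are integers. By \eqref{eq_laplace} and Step 2, each $2t_i$ is therefore congruent modulo $\ell$ to the sum of two of the other $t_j$. So we can normalize the four residues to be $0,1,-1,t$. The condition for the residue $1$ says that $2$ is congruent to $-1$, $t$ or $t-1$. As $\ell\ne3$, $t$ is congruent to $2$ or $3$. In the same way, the condition for $-1$ shows that $t$ is congruent to $-2$ or $-3$. Hence $\ell$ divides $4$, $5$ or $6$.

\smallskip
\noindent\textbf{Step 4.} The class $[\bv_1]$ is two-sided.

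The $t_i$ are four of the five residues modulo $5$. After adding a constant and renumbering, we may assume that $t_i=i$. Put $\bu=\bv_1+2\by$, so that $[\bu]=[\bv_1]$. By Lemma \ref{lem_four_2},
\[
\bu=\frac{3\bv_1+2\bv_3+4\bv_4}{5},\qquad -\bu=\frac{\bv_1+4\bv_2+2\bv_3}{5}.
\]
The entries of both vectors are integers not exceeding $9/5$. So $\bu$ and $-\bu$ lie in $V$. This contradicts the fact that the vertices of $\Pi$ have one-sided classes.
\end{proof}

\begin{lem}\label{lem_four_4}
The case $k=4$ does not occur.
\end{lem}

\begin{proof}
Call a pair $\{i,j\}$ \emph{tight} if $j\in N(i)$, $i\in N(j)$, and both $N(i)$ and $N(j)$ have two elements. We claim that each partition of $\{1,2,3,4\}$ into two pairs contains a tight pair.

Let $\{i,j\},\{r,s\}$ be such a partition. By $(N_2)$ and Lemma \ref{lem_four_3}, the class $[\bv_i+\bv_j]$ contains a vector $t_1\bv_1+\cdots+t_4\bv_4\in V$ with integer coefficients such that
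\[
t_i\equiv t_j\not\equiv t_r\equiv t_s\pmod 2.
\]
By symmetry we may assume that $t_i$ is the smallest coefficient. Then $t_r-t_i\ge1$, $t_s-t_i\ge1$ and $t_j-t_i\ge0$. The sum \eqref{eq_laplace} is at most $1$, so $N(i)$ contains at most one of $r,s$. Hence $N(i)$ consists of $j$ and exactly one of $r,s$, and $t_j=t_i$. The same argument now applies to $j$. So $\{i,j\}$ is tight.

Choose a tight pair from each of the three partitions. Any two of the chosen pairs meet. They cannot all contain one index $i$, because $N(i)$ would then have three elements. After renumbering, they are $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$. Thus $N(i)=\{1,2,3\}\setminus\{i\}$ for $i\le3$.

By $(N_3)$ and Lemma \ref{lem_four_3}, there is a vector $\bw=\sum t_j\bv_j$ with entries at most $2$ whose coefficients are integers congruent to $1,-1,0,0$ modulo $3$. For $i\le3$, formula \eqref{eq_laplace} gives
\[
b_i(\bw)=t_1+t_2+t_3-3t_i .
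\]
These three integers are divisible by $3$, are at most $2$, and have sum zero. So they vanish, and $t_1=t_2$. This contradicts $t_1\not\equiv t_2\pmod3$.
\end{proof}

\section{Squarefree initial ideals and bounds on Betti numbers}\label{sec_main}

The two preceding sections give the first theorem at once.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Lemma \ref{lem_round} shows that (1) implies (2). Assume (2). By Lemmas \ref{lem_reduction}, \ref{lem_three_2} and \ref{lem_four_4}, a good form exists, and (3) follows from \eqref{eq_good}. Lemma \ref{lem_triangulation} shows that (3) implies (4), and (4) clearly implies (1).
\end{proof}

\begin{cor}\label{cor_cones}
Let $C\subset\RR^d$ be a pointed rational cone of dimension $d$ whose Hilbert basis has at most $d+3$ elements. Then this basis has a regular unimodular triangulation. In particular, every lattice point of $C$ is a nonnegative integer combination of $d$ elements of the Hilbert basis.
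\end{cor}

\begin{proof}
The Hilbert basis generates the normal semigroup $C\cap\ZZ^d$, so Theorem \ref{thm_main} applies.
\end{proof}

Both conclusions fail for $d+4$ elements \cite{BG,BGHMW}. We turn to Betti numbers. In the next lemma the codimension is arbitrary, and $I_A$ need not have a squarefree initial ideal.

\begin{lem}\label{lem_generators}
If $(N_2)$ holds, then $\mu(I_A)\le2^c-1$.
\end{lem}

\begin{proof}
For $\bs\in H$, let $G_\bs$ be the graph on $\{\bu\in\NN^n\mid A\bu=\bs\}$ in which two vectors are adjacent when their supports meet. The number of minimal generators of $I_A$ of degree $\bs$ is one less than the number of components of $G_\bs$ \cite{BCMP}. In each class $\gamma$ fix a vector $\bv_\gamma\in V$ for which $\lambda\cdot(\bv_\gamma)_+$ is as small as possible. Note that $\bv_0=0$.

Let $\bu$ and $\bu'$ lie in different components of $G_\bs$, and put $\gamma=[\bu-\bu']$ and $\bv=\bv_\gamma$. We claim that $\gamma\ne0$ and $\bs=A\bv_+$. The vector
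\[
\bz=\frac{\bu+\bu'-\bv}{2}=\bu'+\frac{\bu-\bu'-\bv}{2}
\]
lies in $\bu'+\Lambda$, and its entries are at least $-1/2$. So it is a vertex of $G_\bs$. Its support cannot meet the supports of both $\bu$ and $\bu'$, and by symmetry we may assume that it misses the support of $\bu$. For $i$ in that support we have $u'_i=0$ and $z_i=0$, so $u_i=v_i$. Hence $\bu\le\bv_+$. Since $\bu\ne0$, we get $\gamma\ne0$. Moreover $\bu-\bu'$ is a vector of $V$ in the class $\gamma$, with positive part $\bu$. The choice of $\bv$ now forces $\bu=\bv_+$, which proves the claim.

For each $\bs$, choose vertices $\bu_0,\ldots,\bu_r$, one from each component of $G_\bs$. By the claim, the $r$ classes $[\bu_j-\bu_0]$ with $j\ge1$ are nonzero and distinct, and each of them determines $\bs$. Summing over $\bs$ gives $\mu(I_A)\le2^c-1$.
\end{proof}

\begin{lem}\label{lem_type}
If $H$ is normal and $c=3$, then $\beta_1(I_A)\ge2\beta_2(I_A)$.
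\end{lem}

\begin{proof}
By the theorems of Hochster and of Danilov and Stanley \cite[Theorem 6.3.5]{BH}, $K[H]$ is Cohen--Macaulay, and its canonical module $\Omega$ is an ideal generated by monomials. The minimal free resolution of $\Omega$ over $S$ is dual to that of $K[H]$. So $\Omega$ has $\tau=\beta_2(I_A)$ minimal generators and $\beta_1(I_A)$ minimal relations.

Map the basis $e_1,\ldots,e_\tau$ of $S^\tau$ to the minimal monomial generators of $\Omega$. The kernel $Z$ is spanned by binomials $x^\bu e_r-x^{\bu'}e_s$, so it is minimally generated by $\beta_1(I_A)$ of them. Together they have $2\beta_1(I_A)$ terms, none with constant coefficient. It suffices to show that each $e_r$ occurs in at least four of these terms.

Suppose that $e_r$ occurs in at most three. Then there are three variables such that each of these terms is divisible by one of them. Let $\sigma$ be the set of indices of the other $d$ variables. If $\bu$ is supported on $\sigma$, then $x^\bu e_r$ is not a term of any element of $Z$. Since $I_Ae_r\subset Z$, no other $\bu'\in\NN^n$ satisfies $A\bu'=A\bu$. In particular, the $\ba_i$ with $i\in\sigma$ are linearly independent, and their sum $\bs$ is interior to the cone of $A$. Take $j\notin\sigma$. For large $N$ the point $N\bs-\ba_j$ lies in the cone, and hence in $H$. So $N\bs$ has a second expression, which involves $\ba_j$. This is a contradiction.
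\end{proof}

\begin{exm}\label{exm_sharp}
Index the variables by the pairs $(i,j)$ with $0\le i,j\le c$ and $i\ne j$. Let $\Lambda$ consist of the vectors $(t_i-t_j)_{i\ne j}$ with $t\in\ZZ^{c+1}$. The indicator functions $t$ of the nonempty subsets of $\{1,\ldots,c\}$ give vectors $\bv$ with entries $0,\pm1$, one in each nonzero class. By Lemmas \ref{lem_parity} and \ref{lem_triangulation}, $H$ is normal. For each such $\bv$, the only nonnegative vectors in $\bv_++\Lambda$ are $\bv_+$ and $\bv_-$. Hence $\mu(I_A)=2^c-1$. This $I_A$ is the Lawrence ideal of the complete graph, whose minimal free resolution was determined by Bayer, Popescu and Sturmfels \cite{BPS}. For $c=3$ its Betti numbers are $7,12,6$.
\end{exm}

\begin{proof}[Proof of Theorem \ref{thm_betti}]
The bound on $\mu(I_A)=\beta_0(I_A)$ follows from Lemmas \ref{lem_round} and \ref{lem_generators}. Let $c=3$. As $K[H]$ is Cohen--Macaulay, we have $\beta_i(I_A)=0$ for $i\ge3$, and so
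\[
\beta_1(I_A)=\beta_0(I_A)+\beta_2(I_A)-1 .
\]
Lemma \ref{lem_type} then gives $\beta_2(I_A)\le\beta_0(I_A)-1\le6$, and therefore $\beta_1(I_A)\le12$. Example \ref{exm_sharp} attains all the bounds.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Apply Corollary \ref{cor_cones} to the cone over a lattice polytope $P$ with the integer decomposition property. It shows that $P$ has a regular unimodular triangulation whenever it has at most $\dim P+4$ lattice points.
\item Dueck, Ho\c{s}ten and Sturmfels \cite{DHS} showed that normality can be tested in polynomial time when the codimension is fixed. In codimension three, Theorem \ref{thm_main} reduces the test to $7+26$ integer feasibility problems in three variables, one for each nonzero class modulo $2$ or $3$.
\item The condition modulo $3$ cannot be omitted. The lattice generated by $\bv_1,\bv_2,\bv_3$ in Example \ref{exm_three} satisfies $(N_2)$, but $(N_3)$ fails for the class of $\bv_1-\bv_2$.
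\item In codimension two, the squarefree Gr\"obner basis of \cite{DHS} also generates $I_A$ minimally. We make no such claim in codimension three. By Lemma \ref{lem_parity}, the reduced Gr\"obner basis that we obtain has at most seven elements.
\end{enumerate}
\end{rem}

\end{document}
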